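\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Willmore sequences in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
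The Willmore sequence of a Willmore sphere in $S^4$, or of a Willmore torus with non-trivial normal bundle, is finite. Leschke, Pedit and Pinkall conjectured that this persists in genus $g$ once the normal bundle degree exceeds $4(g-1)$. We show that the conjecture fails for every $g\geq2$, and that no other bound can take its place: in each such genus there are immersed Willmore surfaces of arbitrarily large normal bundle degree which are neither twistor projections of holomorphic curves nor inverted minimal surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A condition on the degree can force the solutions of a variational problem to be holomorphic. The model is the theorem of Eells and Wood \cite{EW}: a harmonic map from a compact surface of genus $g$ to the $2$-sphere whose degree is at least $g$ is holomorphic. For other targets such results are proved with the harmonic sequence \cite{Wolfson}. One differentiates the map repeatedly, and the degree assumption ensures that the energy runs out after finitely many steps.

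Willmore surfaces in $S^4$ have harmonic conformal Gauss maps, and in low genus they behave accordingly. By the work of Bryant \cite{Bryant}, Ejiri \cite{Ejiri} and Montiel \cite{Montiel}, a Willmore sphere is the twistor projection of a holomorphic curve in $\C\P^3$ or an inverted minimal surface of $\R^4$. Leschke, Pedit and Pinkall \cite{LPP} proved the same for tori with non-trivial normal bundle. Leschke and Pedit \cite{LP} then derived both results, also for branched surfaces, from the sequence $(f_i)$ of iterated B\"acklund transforms of a Willmore surface $f=f_0$. This \emph{Willmore sequence} terminates exactly for the two holomorphic types of surfaces, and it has to terminate in the cases just listed.

For arbitrary genus it is conjectured in \cite{LPP}, \cite{LP} and \cite[Conj.~1]{Leschke} that the sequence terminates whenever the normal bundle degree $v$ satisfies
\[
|v|>4(g-1)\,.
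\]
The best result known to us for $g\geq 2$ is \cite[Thm.~2.1]{LPP}, which confirms this for surfaces admitting a dual Willmore surface.

In this paper we disprove the conjecture in all remaining genera. \emph{For every $g\geq 2$ there are immersed Willmore surfaces of genus $g$ and of arbitrarily large normal bundle degree whose Willmore sequences do not terminate} (Theorem~\ref{thm:main}). Thus a large normal bundle degree forces termination if and only if $g\leq1$. In higher genus the threshold has to depend on the Willmore energy $W$, and for branched surfaces we find that its true order is $\sqrt{(g-1)W}$.

The proof has two parts. The obstruction to a dual surface is a holomorphic cubic differential $\Theta$, which already enters the degree computations in \cite{LPP}. We show that $\Theta$ is the same for all members of the sequence and controls their branching. If $\Theta\neq0$, the normal bundle degrees satisfy $v_{i+3}\geq v_i$, with a definite gain from every zero of $\Theta$ at which the sequence is unbranched. On a torus $\Theta$ has no zeros, whereas in higher genus it must have some.

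It remains to find suitable Willmore surfaces of genus two with $\Theta\neq0$. Surfaces in $S^3$ and minimal surfaces in space forms all have $\Theta=0$. We construct examples by attaching a long handle to one of Pinkall's Hopf tori \cite{Pinkall}. The handle is a chain of spheres and catenoidal necks, obtained by rotating a non-planar elastic curve in hyperbolic $3$-space, as Langer and Singer \cite{LS1}, \cite{LS2} did with planar ones. The gluing is modeled on the use of Delaunay surfaces by Kapouleas \cite{Kap}, Mazzeo, Pacard and Pollack \cite{MPP}, and Jleli and Pacard \cite{JP} for constant mean curvature. From that theory we borrow the weighted estimates and the removal of a cokernel by a conservation law.

\section{The cubic differential}

We use the quaternionic description of \cite{BFLPP} and \cite{LP}. A branched Willmore surface $f\colon M\to S^4=\H\P^1$ is a line bundle $L\subset V=M\times\H^2$ with derivative $\delta\neq0$ and a smooth harmonic mean curvature sphere congruence $S$. The trivial connection splits as $d=\hat\nabla+A+Q$, where $\hat\nabla S=0$, $dS=2*(Q-A)$, $\im A\subset L\subset\ker Q$ and
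\begin{equation}\label{eqn:types}
*\delta=S\delta=\delta S\,,\quad *A=SA=-AS\,,\quad *Q=-SQ=QS\,.
\end{equation}
By \cite[Thm.~2.1]{LP} the conditions $L_{i+1}\subset\ker A_i$ and $\im Q_i\subset L_{i-1}$ define branched Willmore surfaces $f_i$, starting from $f_0=f$, with
\begin{equation}\label{eqn:step}
Q_{i+1}=A_i\,,\qquad S_{i+1}=-S_i\ \text{ on } L_i \text{ and on } V/L_{i+1}\,.
\end{equation}
The process stops only if some $A_i$, $Q_i$ or $\delta_i$ vanishes identically. By \cite[Sec.~3]{LP} this happens exactly when $f$ is a twistor projection, for one of the orientations of $S^4$, or an inverted minimal surface. In both cases $AQ=0$.

The sections $\delta$ of $K\Hom_+(L,V/L)$ and $AQ$ of $K^2\Hom_+(V/L,L)$ are holomorphic \cite[Sec.~2]{LPP}. Their product is a cubic differential
\[
\Theta=\delta AQ\in H^0(K^3)\,,
\]
and the sequence is infinite if $\Theta\neq0$.

Assume now that $M$ is compact and that the sequence is infinite. Then $\delta_i$ and $A_i$ are non-trivial holomorphic sections of complex line bundles, whose degrees are computed in \cite[Sec.~2]{LP}. With $v_i$ the normal bundle degree of $f_i$,
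\begin{align*}
\ord\delta_i&=\deg K+v_i-2\deg L_i\,,\\
\ord A_i&=\deg K-v_{i+1}+\deg L_i+\deg L_{i+1}\,,
\end{align*}
so that
\begin{equation}\label{eqn:degree}
v_{i+1}-v_i=4\deg K-\ord\delta_i-2\ord A_i-\ord\delta_{i+1}\,.
\end{equation}
To obtain lower bounds from \eqref{eqn:degree} we study these zeros locally.

Let $z$ be a holomorphic coordinate, let $\del=\del/\del z$, and write $\Theta$ also for the coefficient of $dz^3$. We regard $V$ as a trivial $\C^4$-bundle by right multiplication with $i$. Let $V_i^\pm$ be the eigenbundles of $S_i$ for the eigenvalues $\pm\sqrt{-1}$, and let $A_i'$ be the $dz$-component of $A_i$. By \eqref{eqn:step}
\[
L_i\cap V_i^+=L_i\cap V_{i+1}^-\quad\text{and}\quad V_i^++L_{i+1}=V_{i+1}^-+L_{i+1}\,.
\]
Let $u_i$ span the first of these bundles and let $w_i$ span the annihilator of the second. Choose $x_i$ in $V_i^+$ with $w_{i-1}(x_i)=1$, and $y_i$ in the annihilator of $V_{i+1}^-$ with $y_i(u_{i+1})=1$. Then $u_i,x_i$ is a frame of $V_i^+$, and $w_i,y_i$ is a frame of the annihilator of $V_{i+1}^-$. By \eqref{eqn:types} there are functions $\gamma_k$ with
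\[
\del u_i\equiv\gamma_{2i}\,x_i\mod u_i\,,\qquad A_i'=\gamma_{2i+1}\,u_i\otimes w_i\,.
\]
They represent $\delta_i$ and $A_i$. Near a point $p$ with $z(p)=0$ each $\gamma_k$ is therefore $z^{r_k}$ times a nowhere vanishing function, where
\[
r_{2i}(p)=\ord_p\delta_i\,,\qquad r_{2i+1}(p)=\ord_pA_i\,.
\]
The off-diagonal parts of $\del$ in $V=V_i^+\oplus V_i^-$ are $A'_{i-1}\colon V_i^+\to V_i^-$ and $A_i'\colon V_i^-\to V_i^+$. Together with $w_i(u_{i+1})=0$ this gives
\begin{align*}
\del x_i&\equiv\gamma_{2i-1}\,u_{i-1}&&\mod u_i,x_i\,,\\
\del w_i&\equiv-\gamma_{2i+2}\,y_i&&\mod w_i\,,\\
\del y_i&\equiv-\gamma_{2i+3}\,w_{i+1}&&\mod w_i,y_i\,.
\end{align*}
Put
\[
C_{2i}=w_i(u_{i-1})\,,\quad C_{2i+1}=y_i(x_i)\,,\quad D_{2i}=y_i(u_{i-1})\,,\quad D_{2i+1}=w_{i+1}(x_i)\,.
\]
Differentiating $w_i(x_i)=0$ and $y_i(u_i)=0$ yields $\gamma_{k-1}C_k=\gamma_{k+2}C_{k+1}$ for all $k$. Evaluating $\delta AQ$ on $x_0$ yields $\Theta=\gamma_{-1}\gamma_0\gamma_1C_0$. Hence
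\begin{equation}\label{eqn:theta}
\Theta=\gamma_{k-1}\gamma_k\gamma_{k+1}C_k\quad\text{and}\quad r_{k-1}+r_k+r_{k+1}\leq\ord_p\Theta
\end{equation}
for every $k$. Differentiating $C_k$ we find
\begin{equation}\label{eqn:dC}
\del C_k=\gamma_{k-2}D_{k-1}-\gamma_{k+2}D_k\quad\text{at the zeros of } C_k\,.
\end{equation}

Now add three consecutive instances of \eqref{eqn:degree}. With $t_k=r_{k-1}+r_k+r_{k+1}$ and $\ord\Theta=3\deg K$, the result for $\Theta\neq0$ is
\[
v_{i+3}-v_i=\sum_{p\in M}\bigl(4\ord_p\Theta-(t_{2i+1}+t_{2i+2}+t_{2i+4}+t_{2i+5})(p)\bigr)\,.
\]
By \eqref{eqn:theta} no term of this sum is negative, and we have proved the following.

\begin{theorem}\label{thm:growth}
Let $f\colon M\to S^4$ be a compact branched Willmore surface with $\Theta\neq0$. Then
\[
v_{i+3}-v_i\geq4\sum\ord_p\Theta\,,
\]
where the sum is over the points $p$ with $r_{2i}(p)=\dots=r_{2i+6}(p)=0$.
\end{theorem}

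We also need to know which members of the sequence are immersed. By \eqref{eqn:theta} they can only branch at zeros of $\Theta$. Put $q_k=\gamma_{k-1}\gamma_k\gamma_{k+1}\gamma_{k+2}D_k$.

\begin{lemma}\label{lem:zeros}
Let $p$ be a zero of $\Theta$.
\begin{enumerate}
\item If the zero is simple, the indices $i$ for which $f_i$ is branched at $p$ lie in one residue class modulo $3$.
\item If the zero is double, no three consecutive $f_i$ are branched at $p$.
\item If $q_0(p)\neq0$, then $r_k(p)=0$ for all $k\geq0$ or for all $k\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All functions are evaluated at $p$. If $\gamma_{k-1}\gamma_k\gamma_{k+1}\neq0$, then \eqref{eqn:theta} and \eqref{eqn:dC} give
\begin{equation}\label{eqn:progression}
q_{k-1}-q_k=\del\Theta\,.
\end{equation}
This applies in particular when $q_{k-1}$ or $q_k$ is non-zero. So a non-zero $q_k$ continues in both directions as an arithmetic progression until that progression reaches zero. This can happen in at most one direction, which proves (3).

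For (1) let $\gamma_j=0$. Then $\gamma_{j+1}\gamma_{j+2}\neq0$ by \eqref{eqn:theta}, and $q_{j+1}=0$. If $\gamma_{j+3}\neq0$, then \eqref{eqn:progression} gives inductively $q_{j+1+m}=-m\,\del\Theta\neq0$ for all $m\geq1$, and no later $\gamma_k$ vanishes. Thus successive indices with $\gamma_k=0$ differ by exactly $3$.

For (2) assume $\gamma_{2i-2}=\gamma_{2i}=\gamma_{2i+2}=0$. Then \eqref{eqn:theta} forces $r_{2i}=1$ and $r_{2i\pm1}=0$, so that $\del C_{2i}\neq0=C_{2i}$. This contradicts \eqref{eqn:dC}.
\end{proof}

To detect $\Theta\neq0$ we use the familiar description of surfaces with a dual \cite{Ejiri}. Let $\Omega=\mathrm{II}(\del,\del)$ be the normal bundle valued Hopf differential of an immersion. The vanishing of $\Omega\wedge\nabla^\perp_{\bar z}\Omega$ does not depend on the conformal metric used on $S^4$, since a change of metric fixes $\Omega$ and adds a scalar $1$-form to $\nabla^\perp$.

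\begin{lemma}\label{lem:dual}
An immersed Willmore surface with $A\neq0$, $Q\neq0$ and $\Theta=0$ satisfies $\Omega\wedge\nabla^\perp_{\bar z}\Omega=0$.
\end{lemma}

\begin{proof}
We have $L_1=L_{-1}$, so $S$ and $dS$ stabilize $L_1$. Since $*\delta_1=-S\delta_1$, the points $p$ with $f_1(p)\neq f(p)$ are dense. For such a point send $f_1(p)$ to infinity. The component of $S$ which moves $\infty$ is, up to an isometry, the mean curvature vector in $\R^4$ \cite[Sec.~7.2]{BFLPP}. This vector therefore vanishes at $p$ together with its derivative. The Codazzi equation gives $\nabla^\perp_{\bar z}\Omega=0$ at $p$.
\end{proof}

\section{Infinite Willmore sequences}

We apply these results to the following surfaces. Their construction takes up the remaining sections.

\begin{theorem}\label{thm:existence}
There are isometric involutions $\tau$ and $\sigma$ of $S^4$, of which $\tau$ preserves and $\sigma$ reverses the orientation, a Willmore Hopf torus $T\to S^3\subset S^4$, and immersed Willmore surfaces $f^{(n)}\colon M_n\to S^4$ of genus two with the following properties.
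\begin{enumerate}
\item Both $\tau$ and $\sigma$ lift to orientation preserving involutions of $T$ and of $M_n$. On $M_n$ the involution $\tau$ has exactly two fixed points $p_1,p_2$.
\item As $n\to\infty$, neighborhoods of $p_1,p_2$ converge smoothly to neighborhoods of two fixed points of $\tau$ on $T$.
\item $\Omega\wedge\nabla^\perp_{\bar z}\Omega$ does not vanish identically on $M_n$.
\end{enumerate}
\end{theorem}

Consider first the torus $T$. It is flat and lies in $S^3$, so it has no umbilics and $A,Q\neq0$. It is not an inverted minimal surface, because the constant B\"acklund transform would be a point of $T$ fixed by the Hopf action. Hence its sequence is infinite. By \cite[Thm.~2.2]{LP} all its $v_i$ vanish, and by \eqref{eqn:degree} so do all its $r_k$.

A $\tau$-invariant cubic differential vanishes at the fixed points of $\tau$. At these points of $T$ we thus have $C_0=C_1=0$. The equation $C_1=0$ says that $V_0^+=V_1^-$. Since $u_{-1}\in V_0^-$ does not lie in this space, $C_0=0$ implies $D_0\neq0$. So $q_0\neq0$ at the fixed points.

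As long as no $\gamma_k$ vanishes, each B\"acklund transform is a smooth expression in finitely many derivatives of the original surface. Given $j\geq1$, we can therefore choose $n$ so large that $f=f^{(n)}$ satisfies
\[
q_0\neq0\quad\text{and}\quad r_0=\dots=r_{6j}=0\qquad\text{at } p_1 \text{ and } p_2\,.
\]
By Lemma~\ref{lem:dual} we have $\Theta\neq0$, and $p_1,p_2$ are zeros of $\Theta$. Moreover $v_0=0$, because $\sigma$ reverses the orientation of the normal bundle. Theorem~\ref{thm:growth} gives $v_{3j}\geq8j$. Since $v_{i+1}-v_i\leq8$ by \eqref{eqn:degree},
\[
v_i\geq8j-16\qquad\text{for } i=3j-2,\ 3j-1,\ 3j\,.
\]

One of these three surfaces is immersed. Indeed, none of them is branched at $p_1$ or $p_2$. The other zeros of $\Theta$ have total order at most $4$, and $\tau$ permutes them freely, preserving all $r_k$. So they form either at most two orbits of simple zeros or one orbit of double zeros. In both cases Lemma~\ref{lem:zeros} excludes at most two of three consecutive indices.

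If instead we keep $n$ fixed, Lemma~\ref{lem:zeros}(3) at $p_1$ and Theorem~\ref{thm:growth} give $v_{i+3}-v_i\geq4$ along one half of the sequence. Finally, an unbranched covering of degree $g-1$ has genus $g$, multiplies all normal bundle degrees by $g-1$ and preserves $\Theta\neq0$. We have arrived at our main result.

\begin{theorem}\label{thm:main}
Let $g\geq2$.
\begin{enumerate}
\item There are compact immersed Willmore surfaces of genus $g$ in $S^4$, of arbitrarily large normal bundle degree, whose Willmore sequences do not terminate. They are neither twistor projections of holomorphic curves, for either orientation of $S^4$, nor inverted minimal surfaces of $\R^4$.
\item There is a compact immersed Willmore surface of genus $g$ whose sequence is infinite and satisfies $v_{i+3}-v_i\geq4(g-1)$ for all $i\geq0$ or for all $i\leq-3$.
\end{enumerate}
\end{theorem}

\begin{rem}
Let $W$ be the Willmore energy as normalized in \cite{LP}, so that $W(f_i)-W(f_{i-1})=4\pi v_i$. It is shown there that an infinite sequence satisfies $nv+W/4\pi+2n(n+1)\deg K\geq0$ for all $n\geq1$. Let $g\geq2$. Optimizing in $n$, and passing to the mirror image if $v>0$, one gets
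\[
|v|\leq8(g-1)+2\sqrt{(g-1)W/\pi}\,.
\]
Along the half sequence in Theorem~\ref{thm:main}(2) we have $|v_i|\geq\frac43(g-1)|i|-O(1)$, so $W(f_i)\to\infty$. On the other hand \eqref{eqn:degree} gives $W(f_i)\leq16\pi(g-1)i^2+O(|i|)$. Hence for branched surfaces the square root is the correct order in every genus $g\geq2$, and its coefficient $2$ cannot be lowered below $\frac13$.
\end{rem}

\section{Non-degenerate Hopf tori}

Let $S^4\subset\H\oplus\R e$ be the unit sphere. Consider the commuting involutions
\[
\tau(q,t)=(-\qj q\qj,t)\,,\qquad\sigma(q,t)=(\qk q\qi,-t)\,,
\]
and the group $G$ they generate. The fixed set of $\tau$ is the $2$-sphere $\Sigma$ in the span of $1,\qj,e$. Its complement is conformal to $H^3\times S^1$, with $\Sigma=\del H^3$. For a suitable angle $\theta$ on $S^1$, the map $\tau$ is $\theta\mapsto\theta+\pi$, and $\sigma$ is the product of $\theta\mapsto-\theta$ with a half-turn $R$ of $H^3$.

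If $\tau$ acts on an immersed surface with an isolated fixed point, the mean curvature sphere at that point meets $\Sigma$ orthogonally. It is then the product of a geodesic of $H^3$ with $S^1$. By a \emph{Jacobi field} we mean a normal field solving the linearized Willmore equation.

\begin{theorem}\label{thm:torus}
There is an immersed Willmore Hopf torus $T\to S^3$ on which $G$ acts, preserving the orientation, such that:
\begin{enumerate}
\item $\tau$ has four fixed points, and $\sigma$ permutes them freely;
\item for one of them, $o$, the geodesic given by the mean curvature sphere has positive distance from its image under $R$;
\item every $G$-invariant Jacobi field of $T$ in $S^4$ is the normal part of a $G$-invariant conformal vector field.
\end{enumerate}
\end{theorem}

\begin{proof}
For $a\in\R$ let $h\colon\R\to\R$ and $\psi\colon\R\to S^3$ solve
\begin{gather*}
2h''+h^3+h=0\,,\qquad h(0)=a\,,\quad h'(0)=0\,,\\
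\psi'=\tfrac12\psi\,(h\qi+\qk)\,,\qquad\psi(0)=(1-a\qj)/\sqrt{1+a^2}\,.
\end{gather*}
Then $f^a(x,\varphi)=\psi(x)e^{\qi\varphi}$ is the Hopf cylinder over a spherical curve of curvature $h$. It is Willmore and has mean curvature $\pm h$ \cite{Pinkall}. Since $h$ is even, $f^a(-x,-\varphi)=\tau f^a(x,\varphi)$.

The period $P$ of $h$ is analytic in $a$, with $P(0)=2\sqrt2\pi$. Differentiation shows that
\[
\psi\bigl(h\qi+h'\qj+\tfrac12(1-h^2)\qk\bigr)\psi^{-1}=\tfrac12(1+a^2)\qk\,.
\]
Hence $\psi(x+P)=e^{2\pi\omega\qk}\psi(x)$, where $\omega(a)$ is real analytic and $\omega(0)=1/\sqrt2$. From $\int_0^Ph=0$ we get $|e^{2\pi\omega\qk}-1|\leq P/2$, which tends to $0$ as $a\to\infty$. So $\omega$ is not constant.

Suppose that
\begin{equation}\label{eqn:closing}
4N\omega\ \text{ is an odd integer for some integer } N\geq1\,.
\end{equation}
Then $f^a$ descends to the torus $T$ with periods $(0,2\pi)$ and $(2NP,\pi)$, and $\sigma$ acts as translation by $(NP,\pm\pi/2)$. This gives (1). Let $o=(0,0)$. As $a\to\infty$ the mean curvature sphere at $o$ shrinks to the point $-\qj$, which is not fixed by $\sigma$. Thus (2) holds on a compact interval $I$ of large values of $a$. We shall shrink $I$ several times, first so that $\omega'\neq0$ on $I$.

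The normal bundle is spanned by $e$ and the unit normal $\nu$ in $S^3$. By reflection in $S^3$ the Jacobi equation splits into two scalar equations, whose coefficients are $P$-periodic functions of $x$. On the Fourier mode $e^{im\varphi}$ they become fourth order ordinary differential equations, with monodromy matrices analytic in $a\in\R$. By G\aa rding's inequality there is an $m_0$ such that for $|m|>m_0$ and $a\in I$ no eigenvalue of these matrices has modulus one.

After shrinking $I$ we can list the eigenvalues for $|m|\leq m_0$, with multiplicity, as $e^{2\pi i\vartheta(\omega)}$ with complex valued analytic functions $\vartheta$. Call an eigenvalue \emph{rational} if $\vartheta=\lambda\omega+\lambda'$ with $\lambda,\lambda'\in\Q$. Jacobi fields on $T$ have period $4NP$ in $x$, so they only involve eigenvalues with $4N\vartheta\in\Z$.

We claim that every subinterval of $I$ contains a value satisfying \eqref{eqn:closing} for which only rational eigenvalues are involved. The graph of an affine function which is not rational contains at most one point of $\Q^2$, and we avoid these points. For each of the finitely many, say $n_0$, functions $\vartheta$ which are not affine, we may assume that $\Re\vartheta''$ or $\Im\vartheta''$ has no zero. For large $N$ take $2n_0+1$ consecutive values of $\omega$ satisfying \eqref{eqn:closing}. Suppose $4N\vartheta\in\Z$ at three of them. Then the second divided difference of $\vartheta$ is $4N$ times a rational number with bounded denominator. It is also an average of $\vartheta''/2$, hence bounded and non-zero. This is impossible for large $N$. So each $\vartheta$ excludes at most two of the values, and the claim follows.

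The rational eigenvalues can be counted at $a=0$. Indeed, by analyticity the corresponding product of linear factors divides the characteristic polynomial for all $a$. The surface $f^0$ covers the Clifford torus, with Laplacian $\Delta=4\del_x^2+\del_\varphi^2$. By Weiner's second variation formula \cite{Weiner} the two Jacobi operators are multiples of
\[
(\Delta+4)(\Delta+2)\ \text{ for }\nu\,,\qquad(\Delta+2)\Delta\ \text{ for }e\,.
\]
The eigenvalues at $a=0$ are therefore $e^{2\pi i\xi/\sqrt2}$, where $\xi^2+m^2\in\{4,2\}$ for $\nu$ and $\xi^2+m^2\in\{2,0\}$ for $e$. A rational eigenvalue requires $\xi\in\Q+\Q\sqrt2$. If it equals $1$ at $a=0$, it equals $1$ identically. In particular there is none for $|m|\geq3$.

Conformal fields of non-zero weight under the Hopf action are determined by their normal parts at $a=0$, and hence for all $a$ outside a discrete set. We remove this set from $I$ and go through the remaining modes.

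For $m=\pm1$ only $\xi=\pm1$ qualifies, for both $\nu$ and $e$. This leaves at most four periodic solutions. The conformal fields of weight $m$ provide four.

For $m=\pm2$ only the double root $\xi=0$ for $\nu$ qualifies, so a rational eigenvalue equals $1$. At $a=0$ the corresponding solutions are $1$ and $x$, and the eigenspace is a line. Outside a further discrete set it is therefore at most a line, and a Killing field accounts for it.

For $m=0$ and the direction $e$, all eigenvalues at $a=0$ equal $1$. So a solution on $T$ has period $P$. Invariance under $\sigma$ makes it change sign under $x\mapsto x+NP$, and it vanishes.

For $m=0$ and the direction $\nu$, invariance under $\tau$ means that the solution is even. The even solutions form a plane, which contains $\langle\qj f^a,\nu\rangle\neq0$ and $\phi=\langle\del_af^a,\nu\rangle$. The latter is unbounded, because
\[
\phi(x+P)-\phi(x)=2\pi\omega'\langle\qk f^a,\nu\rangle
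\]
is $P$-periodic and not identically zero. Here we used twice that a curve of non-constant curvature is not an orbit of rotations. Thus only the Killing field $q\mapsto\qj q$ remains.

Every $G$-invariant Jacobi field is therefore the normal part of a conformal field, and averaging over $G$ gives (3).
\end{proof}

\section{Elastic handles}

Fix a torus as in Theorem~\ref{thm:torus}. We use the model $H^3=\C\times\R_+$ in which the common perpendicular of the two geodesics in (2) is the vertical axis. We may assume that the image of $o$ is $1\in\del H^3$, so that the first geodesic runs from $-1$ to $1$. Since $R$ reverses the perpendicular, $R(z)=b/z$ with $|b|\neq1$. We can therefore write
\begin{equation}\label{eqn:zeta}
b=-e^{2\zeta_0}\quad\text{with}\quad\Re\zeta_0\neq0\,,\quad\Im\zeta_0\neq0\,.
\end{equation}

A unit speed curve in $H^3$ with a parallel normal frame has the form $F(s)\cdot(0,1)$, where $F\colon\R\to\mathbf{Sl}(2,\C)$ solves
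\[
F'=\tfrac12F\begin{pmatrix}1&-\kappa\\ \bar\kappa&-1\end{pmatrix}
\]
and $\kappa$ is the complex curvature. Its tangent geodesic runs from $z_-=F_{12}/F_{22}$ to $z_+=F_{11}/F_{21}$. The Willmore functional of the product of the curve with $S^1$ reduces to $\frac\pi2\int|\kappa|^2$. So this surface is Willmore exactly when the curve is a free elastica \cite{LS1}, that is,
\begin{equation}\label{eqn:elastica}
\kappa''+(\tfrac12|\kappa|^2-1)\kappa=0\,.
\end{equation}
The solution $\kappa=0$ gives a sphere, and $\kappa=2/\cosh s$ gives a catenoid.

With $\rho=\frac12|\kappa|^2$, differentiation shows that
\[
X=F\begin{pmatrix}\rho&\kappa'-\kappa\\ \bar\kappa'+\bar\kappa&-\rho\end{pmatrix}F^{-1}
\]
is constant. Its eigenvalues $\pm c$ satisfy
\[
c^2=|\kappa'|^2-|\kappa|^2+\tfrac14|\kappa|^4+2iJ\,,\qquad J=\Im(\bar\kappa\kappa')\,.
\]
Let $Y=\diag(\frac12,-\frac12)$. The geodesic from $-1$ to $1$ has the frame $F_\infty(s)=F_0e^{sY}$, where $F_0$ is a multiple of $\bigl(\begin{smallmatrix}1&i\\1&-i\end{smallmatrix}\bigr)$. The next lemma provides elastic curves which start out close to this geodesic and are symmetric under $R$.

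\begin{lemma}\label{lem:handle}
For large $n$ and for $y$ in a fixed small disc around $0\in\C$ there are solutions $\kappa,F$ and numbers $l\geq n$, depending continuously on $y$, such that the following hold uniformly in $y$.
\begin{enumerate}
\item As $n\to\infty$ we have $c\to0$, and $\kappa\to0$ and $F\to e^{yY}F_\infty$ smoothly on compact intervals.
\item $F(2l-s)=RF(s)\iota^{-1}$, where $\iota$ is a half-turn fixing $(0,1)$ and exchanging $0$ and $\infty$.
\item $|J|\geq C^{-1}(n\log n)^{-2}$.
\item $|\kappa|+|\kappa'|\leq C$, and $\int_I(|\kappa|+|\kappa'|)\leq C(1+|I|/\log n)$ for all intervals $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define real numbers $\alpha,\beta$ by $\beta+i\alpha=(\zeta_0-y)/(n\log n)$. Solve \eqref{eqn:elastica} with $\kappa(0)=\alpha$ and $\kappa'(0)=i\beta$. Then $J=\alpha\beta$, so (3) follows from \eqref{eqn:zeta}. Since $c^2=(\beta+i\alpha)^2+\alpha^4/4$, we can take $c=(\beta+i\alpha)(1+o(1))$. The function $\rho$ satisfies
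\begin{equation}\label{eqn:rho}
\rho'^2=-2\rho^3+4\rho^2+2\rho\Re c^2-J^2=2(\rho_2-\rho)(\rho-\rho_0)(\rho-\rho_1)
\end{equation}
with $\rho_0=\alpha^2/2$, $\rho_1\sim-\beta^2/2$ and $\rho_2\to2$. It oscillates between $\rho_0$ and $\rho_2$ with period
\[
\Lambda=2\log(1/|c|)+O(1)\sim2\log n\,.
\]
As $\rho\leq\rho-\rho_1$, equation \eqref{eqn:rho} bounds the integral of $\sqrt\rho$ over a period. Together with $|\kappa'|\leq|\kappa|+|c|$ this proves (4).

Normalize $F$ so that $X=\diag(c,-c)$. Its rows are then left eigenvectors of $F^{-1}XF$, which gives
\[
\frac{z_-}{z_+}=\frac{\rho-c}{\rho+c}\,,\qquad
\frac{z_+'}{z_+}=\frac{c}{1+\bar\kappa'/\bar\kappa}\,,\qquad
\frac{z_-'}{z_-}=\frac{c}{1-\kappa'/\kappa}\,.
\]
We use the second formula while $\rho$ increases and the third while $\rho$ decreases. The denominators then have real part at least $1$. For each fixed large $\lambda$, equation \eqref{eqn:rho} shows that $\lambda|c|^2\leq\rho\leq1/\lambda$ outside a part of the period of bounded length. In that range $\kappa'/\kappa=(\rho'+iJ)/2\rho=\pm1+O(1/\lambda)$. Each half period thus contributes $\frac14c\Lambda(1+o(1))$ to the logarithm.

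At the extrema of $\rho$ we switch between $z_+$ and $z_-$ by the first formula. The ratio is $1+O(c)$ at a maximum and $-1+O(c)$ at a minimum. Over one period $z_+$ is therefore multiplied by
\[
-\exp\bigl(\tfrac12c\Lambda(1+o(1))\bigr)=-\exp\bigl((\zeta_0-y+o(1))/n\bigr)\,.
\]
For $l=n\Lambda$ we conclude that
\begin{equation}\label{eqn:drift}
z_+(l)\,z_-(l)=b\,z_+(0)^2e^{-2y+o(1)}\,.
\end{equation}

Since $\rho'(l)=0$, a constant rotation of the normal frame makes $\kappa(l)$ real and $\kappa'(l)$ imaginary. In that frame $\kappa(2l-s)=\bar\kappa(s)$. Hence $F(2l-s)=\tilde RF(s)\iota^{-1}$ with $\iota=\bigl(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\bigr)$ and $\tilde R=F(l)\iota F(l)^{-1}$. The matrix $\tilde R$ anticommutes with $X$ and exchanges the points $z_\pm(l)$. It is therefore the map $z\mapsto z_+(l)z_-(l)/z$.

We are still free to multiply $F$ on the left by a diagonal matrix. By \eqref{eqn:drift} we can use this, continuously in $y$, to achieve $\tilde R=R$ and $z_+(0)=e^{y+o(1)}$. This gives (2). The rows of $F(0)$ are proportional to $\bigl(1,(i\beta-\alpha)/(\rho_0\pm c)\bigr)$, which tends to $(1,\pm i)$. So $F(0)\to e^{yY}F_0$ for the appropriate sign of $F$, and (1) follows.
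\end{proof}

\section{Willmore surfaces of genus two}

We now attach these handles to $T$ at $o$ and $\sigma o$ and prove Theorem~\ref{thm:existence}. All objects are $G$-invariant, so we only describe them on the side of $o$.

Along a framed curve $F$ we use the coordinates $(s,\theta,u)$, with $u\in\C$ small, for the point
\begin{equation}\label{eqn:fermi}
\Bigl(F(s)\cdot\frac{(u,1)}{\sqrt{1+|u|^2}}\,,\ \theta\Bigr)\in H^3\times S^1\,.
\end{equation}
We write $\langle u\rangle$ for the mean of a function over $\theta$. For $F=F_\infty$ there are Euclidean coordinates $(w,re^{i\theta})\in\C^2$ on $S^4$ with $u=w/r$ and $e^{-2s}=r^2+|w|^2$. In them the mean curvature sphere at $o$ is the plane $w=0$. So near $o$ the torus is the graph $w=w_0(re^{i\theta})$ of an even function with $w_0(0)=\Delta w_0(0)=0$. Equivalently, for $s\geq s_0-1$ it is a graph $u=U(s,\theta)$ with
\begin{equation}\label{eqn:U}
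U=O(e^{-s})\,,\qquad\langle U\rangle=O(e^{-3s})\,,
\end{equation}
and likewise for all derivatives. We fix a large $s_0$.

Surfaces near $T\setminus\{o,\sigma o\}$ are parametrized by small sections $u$ of the normal bundle. We choose this parametrization equivariantly, and so that for $s\geq s_0$ the section $u$ corresponds to the graph of $U+u$.

Let $\chi(s)$ be a cutoff function which rises from $0$ to $1$ in $(s_0,s_0+1)$. Let $F$ and $l$ be as in Lemma~\ref{lem:handle}. We discard the region $s>l$. On $s_0\leq s\leq l$ we replace $F_\infty$ and $U$ by
\[
\exp\bigl(\chi\log(FF_\infty^{-1})\bigr)F_\infty\quad\text{and}\quad\tilde U=\chi(s_0+l-1-s)\,U\,.
\]
Near $s=l$ we have $\tilde U=0$. By Lemma~\ref{lem:handle}(2), $\sigma$ acts there by $(s,\theta)\mapsto(2l-s,-\theta)$ and a reflection of the $u$-plane. The two halves thus fit together to an immersed oriented surface $M_{n,y}$ of genus two. The group $G$ acts on it preserving the orientation, and two fixed points of $\tau$ remain.

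Let $\Ec(u)$ be the Euler--Lagrange operator of the Willmore functional on small $G$-invariant sections $u$ over $M_{n,y}$. For $s_0+1\leq s\leq l$ it has the form $\Ec_\kappa(\tilde U+u)$. Here $\Ec_\kappa$ is a fixed smooth function of $\kappa,\kappa'$ and of the $4$-jet of its argument, and $\Ec_\kappa(0)=0$. The linearization $\Lc_\kappa$ of $\Ec_\kappa$ at $0$ preserves Fourier modes in $\theta$. By $\tau$-invariance only even modes occur.

For $k=0,4$ let $|u|_{k,s}$ be the $C^{k,1/2}$-norm on $[s-1,s+1]\times S^1$. Let $\|u\|_k$ be the sum of the $C^{k,1/2}$-norm outside the handle region $s>s_0+2$ and of
\[
\sup_{s_0+2\leq s\leq l}\bigl(e^{3s/4}|u|_{k,s}+e^{3s/2}|\langle u\rangle|_{k,s}\bigr)\,.
\]
Quadratic terms decay like $e^{-3s/2}$. Hence $\mathcal N(u)=\Ec(u)-\Ec(0)-d\Ec_0u$ satisfies
\begin{equation}\label{eqn:quadratic}
\|\mathcal N(u)-\mathcal N(\tilde u)\|_0\leq C(\|u\|_4+\|\tilde u\|_4)\|u-\tilde u\|_4
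\end{equation}
for small $u,\tilde u$. Here and below $C$ is independent of $n$ and $y$.

Let $\Lc$ be the Jacobi operator of $T$. We view $\mathfrak{sl}(2,\C)$ as an algebra of conformal fields on $S^4$. On $\Sigma$ the field $Y$ is $z\del_z$. The $G$-invariant conformal fields are the complex multiples of $Y_R=(z^2-b)\del_z$. Fix a non-trivial invariant cutoff function $\chi_1\geq0$ on $T$ supported away from $s\geq s_0$. For $t,\mu\in\C$ put
\[
Bt=\Lc\bigl(\chi\,(tY)^\perp\bigr)\,,\qquad Z\mu=\chi_1(\mu Y_R)^\perp\,.
\]
Since $(tY)^\perp$ is a Jacobi field, $Bt$ is supported in $s_0\leq s\leq s_0+1$. Both expressions are therefore defined on $M_{n,y}$.

We claim that there are positive $\epsilon_n\to0$ with
\begin{equation}\label{eqn:error}
\|\Ec(0)-By\|_0\leq C|y|^2+\epsilon_n\,.
\end{equation}
On $s_0\leq s\leq s_0+1$ the frame converges to $e^{\chi yY}F_\infty$, and the estimate is Taylor's formula in $y$. For $s\geq s_0+1$ the term $\Ec_\kappa(\tilde U)$ tends to zero on compact sets, because $\kappa\to0$ and $T$ is Willmore. By \eqref{eqn:U} it is uniformly $O(e^{-s})$ and its mean is $O(e^{-2s})$. Both rates are better than the weights require, and \eqref{eqn:error} follows.

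\begin{lemma}\label{lem:linear}
Let $\mathcal X$ be the space of $G$-invariant $C^{4,1/2}$-sections $u$ for which the $3$-jet of $\langle u\rangle$ vanishes at $s=l$. For large $n$ and small $y$ the map
\[
(u,t,\mu)\mapsto d\Ec_0u+Bt+Z\mu
\]
is an isomorphism from $\mathcal X\oplus\C^2$ onto the $G$-invariant $C^{0,1/2}$-sections. Its inverse is bounded independently of $n$ and $y$.
\end{lemma}

\begin{proof}
The operator $d\Ec_0$ is elliptic and formally self-adjoint, so it has index zero on invariant sections. Because of the symmetry at $s=l$, the space $\mathcal X$ has real codimension four. Our map therefore has index zero, and an a priori estimate suffices.

If the estimate fails, there are $n_j\to\infty$, $y_j\to0$ and $(u_j,t_j,\mu_j)$ of norm one whose images tend to zero. A subsequence converges on compact subsets of $T\setminus\{o,\sigma o\}$ to a solution of
\begin{equation}\label{eqn:limit}
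\Lc\bigl(u+\chi\,(tY)^\perp\bigr)+Z\mu=0
\end{equation}
with $|u|_{4,s}=O(e^{-3s/4})$ and $\langle u\rangle=O(e^{-3s/2})$.

\emph{The limit on the torus vanishes.} Near $o$ the field $u$ corresponds to a variation $\dot w=ru+O(r^3|u|)$ of the graph $w_0$. We have $\nabla^k\dot w=O(r^{7/4-k})$ for $k\leq4$, and the means of $\dot w$ over the circles of radius $r$ are $O(r^{5/2})$. In particular $\dot w\in W^{2,2}$, so the distribution $\Lc\dot w$ is a vector multiple of the Dirac measure. The principal part of $\Lc$ at $o$ is a multiple of $\Delta^2$. By elliptic regularity $\dot w$ is the sum of a corresponding multiple of $r^2\log r$ and a $C^2$-function. The bound on the means excludes the logarithm, and $u$ is smooth at $o$.

Pairing \eqref{eqn:limit} with the Jacobi field $(\mu Y_R)^\perp$ shows that this field vanishes where $\chi_1>0$. It is real analytic, and it is non-zero at $o$ unless $\mu=0$. So $\mu=0$. Theorem~\ref{thm:torus}(3) now gives $u+\chi(tY)^\perp=(t'Y_R)^\perp$ for some $t'\in\C$.

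A conformal field which equals $(c_0+c_1w+c_2w^2)\del_w$ on $\Sigma$ changes the circle means of $w_0$ by $c_0-\bar c_2r^2+O(r^4)$. For $t'Y_R-tY$ we thus have $c_0=c_2=0$. This field therefore vanishes at both ends $z=\pm1$ of the geodesic, that is, $t'(1-b)=\pm t$ for both signs. Hence $t=t'=0$ and $u=0$. By the Schauder estimates $u_j\to0$ in $C^{4,1/2}$ on compact sets.

\emph{The mean on the handle tends to zero.} For $s\geq s_0+1$ the coefficients of $d\Ec_0-\Lc_\kappa$ are $O(e^{-s})$. Hence $e^{3s/2}|(d\Ec_0-\Lc_\kappa)u_j|_{0,s}$ is $O(e^{-s/4})$. It tends to zero on compact sets, and so it does uniformly. Thus $\Lc_\kappa u_j\to0$ in the weighted norm on the handle.

For $\kappa=0$ the operator $\Lc_\kappa$ comes from the bi-Laplacian acting on $ru$. On the mode $m$ its characteristic exponents are $\pm m\pm1$. For $m=0$ they are $\pm1$, each twice. By Lemma~\ref{lem:handle}(4) and Gronwall's inequality, the propagator of $\Lc_\kappa$ on this mode is bounded by $Ce^{4|s-s'|/3}$ for large $n$. We integrate backwards from $s=l$, where the Cauchy data vanish. As $\frac43<\frac32$, we obtain $\sup e^{3s/2}|\langle u_j\rangle|_{4,s}\to0$.

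\emph{The other modes tend to zero.} By the previous steps there are $s_j\leq l$ with $s_j\to\infty$ and $e^{3s_j/4}|u_j-\langle u_j\rangle|_{4,s_j}\geq\frac12$. Translate $s_j$ to $0$ and multiply $u_j-\langle u_j\rangle$ by $e^{3s_j/4}$. Using the symmetry at $s=l$ and the Schauder estimates, we obtain in the limit a non-zero solution of $\Lc_\kappa u=0$ on $\R\times S^1$. It has only modes $|m|\geq2$ and is $O(e^{3|s|/4})$ together with four derivatives.

The limiting $\kappa$ has $c=0$. So it is either zero or, up to translation and phase, $2/\cosh s$. In the first case all exponents have modulus at least $1$, and $u=0$.

In the second case the surface is a catenoid in $\R^4$. The Euclidean normal variation $\phi=u\cosh s$ is $O(e^{7|s|/4})$. On a minimal surface in $\R^4$ the linearized Willmore equation reads $\mathcal J^2\phi=0$, where $\mathcal J$ is the Jacobi operator of the area. On the two parallel normal directions and the mode $m$,
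\[
\mathcal J=\cosh^{-2}s\,\bigl(\del_s^2-m^2+2\cosh^{-2}s\bigr)\quad\text{and}\quad\mathcal J=\cosh^{-2}s\,(\del_s^2-m^2)\,.
\]
The kernels are spanned by $e^{\pm ms}(m\mp\tanh s)$ and by $e^{\pm ms}$. For $|m|\geq2$ each non-zero element grows at least like $e^{2|s|}$ at one end. Hence first $\mathcal J\phi=0$ and then $\phi=0$. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $n$ be large and $|y|\leq\sqrt{\epsilon_n}$. By \eqref{eqn:quadratic}, \eqref{eqn:error} and Lemma~\ref{lem:linear}, the contraction principle gives a unique small solution $(u,t,\mu)\in\mathcal X\oplus\C^2$ of
\[
\Ec(u)+B(t-y)+Z\mu=0\,,
\]
and its norm is at most $C\epsilon_n$. For fixed $n$ we identify the surfaces $M_{n,y}$ for nearby $y$ by stretching the handle, and rotating its normal frame, away from $s=l$. The equation then depends continuously on $y$, and so does its solution. The map $y\mapsto t$ sends the disc $|y|\leq\sqrt{\epsilon_n}$ to itself. By Brouwer's theorem it has a fixed point, at which $\Ec(u)=-Z\mu$.

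By M\"obius invariance, $\Ec(u)$ annihilates the variation of the perturbed surface induced by $\mu Y_R$. On the support of $\chi_1$ this variation is $(\mu Y_R)^\perp+O(\epsilon_n|\mu|)$. Hence
\[
\int_T\chi_1\,|(\mu Y_R)^\perp|^2=O(\epsilon_n|\mu|^2)\,,
\]
which forces $\mu=0$ for large $n$. So $\Ec(u)=0$. By elliptic regularity we obtain a smooth $G$-invariant Willmore immersion $f^{(n)}$ of genus two. It has properties (1) and (2) by construction.

It remains to check (3). In the metric of $H^3\times S^1$ the rotational surface has conformal coordinate $s+i\theta$, and $4\Omega$ is the curvature vector of its profile curve. Therefore $|\Omega\wedge\nabla^\perp_{\bar z}\Omega|=|J|/32$. Near $s=l$ the surface $f^{(n)}$ is a graph over it of $C^4$-norm $O(e^{-3l/4})$. This changes the quantity by $O(e^{-3n/4})$. By Lemma~\ref{lem:handle}(3) it stays non-zero for large $n$.
\end{proof}

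\begin{rem}
The positive distance in Theorem~\ref{thm:torus}(2) is what makes $\Re\zeta_0$, and with it the torsion of the handle, non-zero. For a minimal surface in $S^4$ all mean curvature spheres are great spheres, and the two geodesics intersect. This is why the construction starts from a Hopf torus of large amplitude and not from the Clifford torus. Our argument does not decide whether every even integer occurs as the normal bundle degree of an immersion with infinite Willmore sequence in a given genus $g\geq2$.
\end{rem}

\end{document}
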